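\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Uniqueness of the golden identity]{Uniqueness of the golden identity for the chromatic, flow and Yamada polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Tutte's golden identity and its Galois conjugate generate all polynomial relations among the values of the chromatic polynomial of planar triangulations, away from the trivial points $0,1,2,3$. The golden identity also accounts for all congruences, modulo every ideal of finite index in $\Z[Q]$ prime to $(Q-2)(Q-3)$.

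The same two statements are established for the Yamada polynomial of cubic graphs in $\mathbb R^3$ and the identity of Agol and Krushkal. For the flow polynomial of arbitrary cubic graphs no such identity survives. The proofs are based on a large unipotent subgroup of a group of transfer matrices in the chromatic algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi=(1+\sqrt5)/2$. In 1969 Tutte \cite{T} found that the chromatic polynomial of every planar triangulation $T$ with $n$ vertices satisfies the \emph{golden identity}
\begin{equation}\label{tutte}
\chi_T(\phi+2)=(\phi+2)\,\phi^{3n-10}\,\chi_T(\phi+1)^2 .
\end{equation}
He used it to prove that $\chi_T$ is positive at $\phi+2=3.618\ldots$, not far from the value $4$ of the four color problem. One would like to know whether there are other identities of this kind, for instance at other Beraha numbers $B_m=2+2\cos(2\pi/m)$, or involving $\chi_T(4)$ itself.

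Fendley and Krushkal \cite{FK} derived (\ref{tutte}) from level-rank duality, and observed that this mechanism gives no further identity for the chromatic polynomial. They also constructed linear relations at all Beraha numbers, but these compare different graphs at a single point. The golden identity has since been extended to graphs in $\mathbb R^3$ by Agol and Krushkal \cite{AK}, and to graphs on the torus in \cite{FK2}. The question of identities at other parameter values is raised in \cite[Section 7]{AK}. Our first result is that there are none.

\begin{thm}\label{main1}
Let $z_1,\dots,z_k\in\C\smallsetminus\{0,1,2,3\}$ be distinct, and fix $D\geq1$. Suppose $n$ is sufficiently large and $\Psi\in\C[x_1,\dots,x_k]$ has degree at most $D$. Then
\[
\Psi(\chi_T(z_1),\dots,\chi_T(z_k))=0
\]
for all planar triangulations $T$ with $n$ vertices if and only if $\Psi$ lies in the ideal generated by (\ref{tutte}) and its Galois conjugate. (Each generator is included only if both of its points are among the $z_i$.) The same is true for $4$-connected triangulations.
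\end{thm}

The coefficients of $\Psi$ may depend on $n$ in any way. Some bound on the degree is needed, since there are finitely many triangulations of each size. Thus the golden identity has no analogue at $B_7$, and the number of $4$-colorings enters no identity at all. Theorem \ref{jets} shows that derivatives of $\chi_T$ bring no new relations either.

Identities also produce congruences. For example, Agol and Krushkal \cite[Theorem 1.2]{AK} showed that the flow polynomial of a cubic graph with $V$ vertices satisfies
\begin{equation}\label{mod5}
F_G(0)\equiv 2^{V/2}a^2 \pmod 5\quad\text{for some integer } a .
\end{equation}
To describe congruences in general, put $\bar\chi_T=\chi_T/(Q(Q-1)(Q-2))$ and $N=n-3$. Then (\ref{tutte}) says that $f=\bar\chi_T$ satisfies
\begin{equation}\label{golden}
f(\phi+2)=\phi^{3N}f(\phi+1)^2 .
\end{equation}
The following is a converse to Tutte's theorem.

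\begin{thm}\label{main2}
Let $J\subset\Z[Q]$ be an ideal of finite index $M$, such that $(Q-2)(Q-3)$ is invertible modulo $J$, and let $n\geq M^9+6$. A residue class modulo $J$ contains $\bar\chi_T$ for some planar triangulation $T$ with $n$ vertices if and only if it contains an integer polynomial satisfying (\ref{golden}). Moreover, $T$ may be taken $4$-connected.
\end{thm}

For instance, let $p\geq7$ be a prime with $p\equiv\pm2\pmod5$. Then the numbers of colorings of a triangulation with $4,5,\dots,p-1$ colors take all $p^{p-4}$ combinations of values modulo $p$. Another consequence is that (\ref{mod5}) is the only congruence for $F_G(0)$ modulo any integer prime to $6$ (Corollary \ref{zero}).

Next let $G$ be a cubic ribbon graph in $\mathbb R^3$ with $V=2N+2$ vertices and $E$ edges, and let $R_G(q)$ be its Yamada polynomial. Put
\[
Q=q+2+q^{-1},\qquad \bar R_G=\frac{(-1)^{V-E}R_G}{(Q-1)(Q-2)} .
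\]
The identity of \cite[Theorem 3.1]{AK} says that $f=\bar R_G$ satisfies
\begin{equation}\label{goldenY}
f(e^{\pi i/5})=\phi^{3N}f(e^{-2\pi i/5})^2 .
\end{equation}
For links the corresponding identity is due to Morrison, Peters and Snyder \cite{MPS}.

\begin{thm}\label{main3}
{\rm(a)} In the sense of Theorem \ref{main1}, the four Galois conjugates of (\ref{goldenY}) generate all polynomial relations among the values and derivatives of $\bar R_G$ at points $q\neq0$ with $Q\neq2,3$.

{\rm(b)} Let $J\subset\Z[q^{\pm1}]$ be an ideal of finite index $M$, such that $(Q-2)(Q-3)$ is invertible modulo $J$, and let $N\geq M^9+3$. A class modulo $J$ contains $\bar R_G$ for some $G$ with $2N+2$ vertices if and only if it contains an element satisfying (\ref{goldenY}).
\end{thm}

For abstract graphs, write $\bar F_G=F_G/((Q-1)(Q-2))$.

\begin{thm}\label{main4}
{\rm(a)} Fix finitely many values and derivatives at points other than $2,3$, and fix $D$. For all large even $V$, no non-zero polynomial of degree at most $D$ in these quantities vanishes on $\bar F_G$ for all connected cubic graphs $G$ with $V$ vertices.

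{\rm(b)} Let $J\subset\Z[Q]$ be an ideal of finite index such that $10(Q-2)(Q-3)$ is invertible modulo $J$. For all large even $V$, every class modulo $J$ contains $\bar F_G$ for a connected cubic graph $G$ with $V$ vertices.
\end{thm}

All four theorems come from two $3\times3$ matrices $A,B$, each of which adds an edge to a graph with four legs. The underlying three-dimensional space goes back to Birkhoff and Lewis \cite{BL}, and was recently used by Mactabi \cite{Ma} to find real chromatic roots near the Beraha numbers. Agol and Krushkal \cite[Section 6]{AK} showed that these two operations give rise to a free semigroup. Our starting point is that the \emph{group} they generate is far from free: $A$ and $B^{-1}AB$ are simultaneously triangular over $\Z[Q,1/((Q-2)(Q-3))]$. Their commutators form a large unipotent group. Using it, we show in Theorem \ref{realize} that every element of this ring satisfying (\ref{golden}) is exactly the ``chromatic polynomial'' of a word in $A^{\pm1},B^{\pm1}$.

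The use of unipotent subgroups to show that a linear group is large is a standard idea; see \cite{Ve} for the Burau representation. Density theorems for the Jones representations of braid groups \cite{FLW,Ku} are similar in spirit, but they do not apply to triangulations and are not used here.

The matrices $A,B$ are singular at $Q=2,3$, and we claim nothing at these two points. Some exception is necessary, because $\chi_T(3)\in\{0,6\}$. In particular, we do not classify relations which hold only for $3$-colorable triangulations.

The matrices are introduced in section \ref{background}, and Theorem \ref{realize} is proved in section \ref{converse}. Congruences are treated in section \ref{congruences}, identities in section \ref{identities}, and non-planar graphs in section \ref{nonplanar}. The matrix products used along the way are written out in section \ref{appendix}.

\section{Graph polynomials, tangles and transfer matrices}\label{background}

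In this section we fix notation and express the polynomials of a family of graphs as matrix entries. Throughout,
\[
u=Q-2,\qquad v=Q-3=u-1 .
\]

\subsection{The chromatic and flow polynomials}
The flow polynomial satisfies $F_G=F_{G/e}-F_{G\smallsetminus e}$ for each edge $e$ which is not a loop. A loop contributes the factor $Q-1$, and an edgeless graph has $F_G=1$. We use the following standard consequences.

A graph with a bridge has $F_G=0$. If $G$ has a trivalent vertex, then $F_G$ is divisible by $(Q-1)(Q-2)=u(u+1)$. In a cubic graph, replacing a digon by an edge removes a factor $u$, and shrinking a triangle to a vertex removes a factor $v$. If $G$ is obtained from cubic graphs $G_1,G_2$ by deleting a vertex from each and joining the loose edges in pairs, then
\begin{equation}\label{sum}
\bar F_G=\bar F_{G_1}\bar F_{G_2}.
\end{equation}
Finally, if $G$ is dual to a planar triangulation $T$ with $N+3$ vertices, then $G$ has $2N+2$ vertices and $\bar F_G=\bar\chi_T$.

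\subsection{Tangles}
A \emph{tangle} is a graph with four legs, ending at the corners of a square. We consider linear combinations of tangles modulo the rules above, applied to internal edges. Planar tangles span the chromatic algebra $\mathcal C_2$ of \cite{FK}, whose product is vertical stacking. The pairing $\langle s,t\rangle$ is the flow polynomial of the graph obtained by joining each leg of $s$ to the corresponding leg of $t$.

Let $\one$ consist of two vertical arcs, $U$ of two horizontal arcs, and $X$ of one $4$-valent vertex. Joining the two arcs of $\one$ by an edge gives a tangle $H$, and joining those of $U$ gives a tangle $I$. Then $H=X-\one$ and $I=X-U$, so $H=I+U-\one$.

Let $A$ be the operation of inserting an edge between the two upper legs, and $B$ the operation of inserting an edge between the two right legs. The digon and triangle rules give
\[
A\one=H,\quad AU=uU,\quad AI=vI,\qquad BU=I,\quad B\one=u\one,\quad BH=vH .
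\]
So $A$ and $B$ preserve the span of $U,I,\one$. Put $W=I-u\one$. In the basis $(U,W,\one)$, acting on columns,
\begin{equation}\label{AB}
A=\begin{pmatrix}u&-u&1\\0&-1&1\\0&0&v\end{pmatrix},\qquad
B=\begin{pmatrix}0&v&0\\1&v-1&0\\u&1-2u&u\end{pmatrix}.
\end{equation}
Both have determinant $-uv$. We have $\langle I,U\rangle=0$, $\langle I,\one\rangle=u(u+1)$ and $\langle I,I\rangle=u^2(u+1)$. Therefore
\begin{equation}\label{pair}
\langle I,\ zU+yW+x\one\rangle=u(u+1)\,x .
\end{equation}

\subsection{The Yamada polynomial}
Given a diagram of a ribbon graph with the blackboard framing, $(-1)^{V-E}R_G(q)$ is computed as follows \cite{Y}, \cite[Section 2.2]{AK}. Replace each crossing by $q\one-X+q^{-1}U$, and evaluate the flow polynomials of the resulting planar graphs at $Q=q+2+q^{-1}$. In particular $\bar R_G\in\Z[q^{\pm1}]$ for cubic $G$.

Multiplication by $X$ is the operator $A+1$, and multiplication by $U$ is $(A+1)(A-v)$. So a crossing of the two upper legs acts by
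\[
\Sigma=q-(A+1)+q^{-1}(A+1)(A-v).
\]
This matrix is upper triangular with diagonal $(q^{-2},q,-q^{-1})$. The opposite crossing acts by $\Sigma^{-1}$.

\subsection{Conventions and notation}\label{conv}
Two cases will be treated together.
\begin{itemize}
\item In the \emph{planar case}, $\Lambda_0=\Z[Q]$ and $\Gamma=\langle A,B\rangle$.
\item In the \emph{spatial case}, $\Lambda_0=\Z[q^{\pm1}]$ and $\Gamma=\langle A,B,\Sigma\rangle$.
\end{itemize}
In both cases $\Lambda=\Lambda_0[1/(uv)]$ and $\Gamma\subset GL_3(\Lambda)$. Any mention of $\Sigma$ is to be ignored in the planar case.

The \emph{degree} is the homomorphism $\Gamma\to\Z$ with $\deg A=\deg B=1$ and $\deg\Sigma=0$. It is well defined, being the exponent of $v$ in the determinant. A \emph{positive word} is a product of the letters $A,B,\Sigma^{\pm1}$. For $g\in\Gamma$ let
\[
c(g)=g_{33}.
\]

Put
\[
\delta_1=u^2+u-1=Q^2-3Q+1,\qquad \delta_2=u^2-u-1=Q^2-5Q+5 .
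\]
In the spatial case, $q^2\delta_1$ and $q^2\delta_2$ are the $5$th and $10$th cyclotomic polynomials. In either case $\delta_1,\delta_2$ are distinct primes of the unique factorization domain $\Lambda$. Note that
\begin{equation}\label{units}
u(u+1)\equiv1,\quad v\equiv-u^2,\quad 2u-1\equiv u^3\pmod{\delta_1},\qquad uv\equiv1\pmod{\delta_2}.
\end{equation}
Hence $\Lambda/\delta_i\Lambda$ is $\Z[\phi]$ in the planar case and $\Z[e^{2\pi i/5}]$ in the spatial case.

For a root $z$ of $\delta_2$, let $z^\sharp=z-1$ in the planar case and $z^\sharp=z^{-2}$ in the spatial case. This is a bijection onto the roots of $\delta_1$, and $u(z^\sharp)=u(z)^{-1}$. The identities (\ref{golden}), (\ref{goldenY}) and their Galois conjugates all read
\begin{equation}\label{both}
f(z)=u(z)^{3N}f(z^\sharp)^2,\qquad \delta_2(z)=0 .
\end{equation}
Let $\G_N$ be the set of $f\in\Lambda$ satisfying (\ref{both}).

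For a positive word $w$ of degree $N-3$, let $G_w$ be the graph obtained by joining $I$ to the tangle $BwA^2\one$. Its \emph{reduced polynomial} is $\bar F_{G_w}$ in the planar case and $\bar R_{G_w}$ in the spatial case.

\begin{lem}\label{family}
$G_w$ is a connected cubic graph with $2N+2$ vertices, and its reduced polynomial is $c(BwA^2)$. In the planar case it is dual to a $4$-connected triangulation.
\end{lem}

\begin{proof}
The first sentence follows from the construction and (\ref{pair}).

Both $A^2\one$ and $BI$ are a $4$-cycle with four legs. So the dual graph is built as follows. Start with a wheel whose rim is a $4$-cycle. For each letter of $w$, add a vertex adjacent to three consecutive rim vertices; it replaces the middle one on the rim. At the end, add a vertex adjacent to the whole rim. By induction the rim never has a chord, so every triangle created is a face. A triangulation with at least five vertices and no separating triangle is $4$-connected.
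\end{proof}

\section{A converse to the golden identity}\label{converse}

This section shows that once inverses are allowed, the golden identity is the only constraint, and no approximation is involved.

\begin{thm}\label{realize}
In both the planar and the spatial case, for every integer $N$,
\[
\{c(g):\ g\in\Gamma,\ \deg g=N\}=\G_N .
\]
\end{thm}

One inclusion is a formal consequence of the known identities.

\begin{lem}\label{easy}
If $\deg g=N$, then $c(g)\in\G_N$.
\end{lem}

\begin{proof}
Write $g=BwA^2$ with $w\in\Gamma$, and fix a root $z$ of $\delta_2$. The function
\[
w\longmapsto c(g)(z)-u(z)^{3\deg g}\,c(g)(z^\sharp)^2
\]
is a linear function of $\pi(w)$, for a finite-dimensional complex representation $\pi$ of $\Gamma$. It vanishes on positive words by Lemma \ref{family} and (\ref{golden}), (\ref{goldenY}). The inverse of a matrix is a polynomial in that matrix, so positive words span the same space as $\pi(\Gamma)$.
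\end{proof}

The other inclusion rests on the fact that
\begin{equation}\label{Aprime}
A':=B^{-1}AB=\begin{pmatrix}v&1-2u&u/v\\0&-1&u/v\\0&0&u\end{pmatrix}
\end{equation}
is upper triangular, like $A$. The commutator of these two matrices is
\begin{equation}\label{nu0}
\nu_0:=AA'A^{-1}A'^{-1}=\begin{pmatrix}1&-\delta_1&1/v+\delta_1/u\\0&1&-1/(uv^2)\\0&0&1\end{pmatrix}.
\end{equation}
Both formulas are verified in section \ref{appendix}.

\smallskip
\noindent{\bf Remark.} There is a graphical reason for (\ref{Aprime}). The operators $A,B$ are self-adjoint for the pairing, and $B$ takes the eigenvector $U$ of $A$ to the eigenvector $I$. So $A'$, like $A$, preserves the line spanned by $U$ and the plane $I^\perp$. The line lies in the plane, because joining $U$ to $I$ creates a bridge.

\smallskip
Let $\U\subset\Gamma$ be the subgroup generated by the conjugates of $\nu_0$ under the triangular group $\langle A,A',\Sigma\rangle$. Its elements are upper unitriangular and have degree $0$. Let $Z(t)$ be the unitriangular matrix whose only non-zero off-diagonal entry is $t$, in position $(1,3)$.

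\begin{lem}\label{unip}
{\rm(a)} Every $\nu\in\U$ has $\nu_{12}\in\delta_1\Lambda$, and $\nu_{23}$ takes every value in $\Lambda$.

{\rm(b)} For every $y\in\delta_2\Lambda$ there is $\nu\in\U$ with $\nu_{12}=0$ and $\nu_{23}=y$.

{\rm(c)} $Z(t)\in\U$ for every $t\in\delta_1\delta_2\Lambda$.
\end{lem}

\begin{proof}
The map $\nu\mapsto(\nu_{12},\nu_{23})$ is a homomorphism to the additive group of the ring $\Lambda\times\Lambda$. Conjugation by a triangular matrix $g$ multiplies it by $(g_{11}/g_{22},\,g_{22}/g_{33})$. For $g=A,A',\Sigma$ these multipliers are
\[
\alpha=(-u,-1/v),\qquad \beta=(-v,-1/u),\qquad \gamma=(q^{-3},-q^2).
\]
Thus the image of $\U$ is $\mathcal R\cdot(-\delta_1,\,-1/(uv^2))$, where $\mathcal R$ is the subring generated by the multipliers and their inverses.

The projection of $\mathcal R$ to the second factor is all of $\Lambda$. Indeed, it contains $u^{\pm1}$ and $v^{\pm1}$, and in the spatial case also $q=(q^2+1)/u$ and $q^{-1}=u-q$. This proves (a). Next,
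\[
\alpha-\beta+1=\bigl(0,\ \delta_2/(uv)\bigr),
\]
so $\mathcal R$ contains $0\times\delta_2\Lambda$. This proves (b). The commutator of $\nu_0$ with the matrix in (b) is $Z(-\delta_1y)$, which proves (c).
\end{proof}

For $\nu\in\U$ put $\lambda(\nu)=u\,\nu_{13}+(1-2u)\,\nu_{23}$. Since $B\one=u\one$, the last row of $B$ gives
\begin{equation}\label{value}
c(B\nu B^{N-1})=u^{N-1}\bigl(u+\lambda(\nu)\bigr).
\end{equation}

\begin{lem}\label{onto}
Modulo $\delta_1$, the map $\lambda$ is a homomorphism of $\U$ onto $\Lambda/\delta_1\Lambda$.
\end{lem}

\begin{proof}
Work modulo $\delta_1$. Since $\nu_{12}\equiv0$, the column $(\nu_{13},\nu_{23})^{T}$ is additive in $\nu$. Conjugation by a triangular matrix $g$ multiplies this column by $g^\circ/g_{33}$, where $g^\circ$ is the upper left $2\times2$ block of $g$. Now
\[
(u,\,1-2u)\,A^\circ=u\,(u,\,1-2u)+(0,\,\delta_1).
\]
So conjugation by $A$ multiplies $\lambda$ by $u/v$. Since $\Sigma$ is a polynomial in $A$, conjugation by $\Sigma$ multiplies $\lambda$ by $\Sigma_{11}/\Sigma_{33}=-q^{-1}$.

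In the planar case $u/v$ equals $-\phi$ at $Q=\phi+1$, so it generates the ring $\Lambda/\delta_1\Lambda$. In the spatial case $-q^{-1}$ generates this ring. The image of $\lambda$ is therefore an ideal. By (\ref{nu0}) and (\ref{units}) it contains
\[
\lambda(\nu_0)\equiv\frac uv+\frac{2u-1}{uv^2}\equiv-\frac1u+\frac1{u^2}\equiv1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Let $f\in\G_N$. By (\ref{value}) and Lemma \ref{onto} there is $\nu\in\U$ such that $f'=c(B\nu B^{N-1})$ agrees with $f$ modulo $\delta_1$. By Lemma \ref{easy}, $f'$ also satisfies (\ref{both}). Hence $f'$ agrees with $f$ at the roots of $\delta_2$ as well, and $f-f'\in\delta_1\delta_2\Lambda$.

Replacing $\nu$ by $Z(t)\nu$ adds $u^Nt$ to $f'$. Take $t=u^{-N}(f-f')$, which is allowed by Lemma \ref{unip}(c).
\end{proof}

We will also need an explicit supply of elements of $\G_N$. Write $a^\sharp(Q)=a(Q-1)$ in the planar case and $a^\sharp(q)=a(q^{-2})$ in the spatial case.

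\begin{lem}\label{param}
For $N\geq1$, the elements of $\Lambda_0\otimes\C$ which satisfy (\ref{both}) at all roots of $\delta_2$ are exactly
\[
f_{a,h}=\delta_2\,a+2u^{3N-3}\delta_1\,(a^\sharp)^2+\delta_1\delta_2\,h,\qquad a,h\in\Lambda_0\otimes\C .
\]
In particular $f_{a,h}\in\G_N$ when $a,h\in\Lambda_0$.
\end{lem}

\begin{proof}
Since $\delta_1-\delta_2=2u$, for each root $z$ of $\delta_2$ we have
\[
f_{a,h}(z^\sharp)=-2a(z^\sharp)/u(z),\qquad f_{a,h}(z)=4u(z)^{3N-2}a(z^\sharp)^2 .
\]
So (\ref{both}) holds. Conversely, given a solution $f$, choose $a$ so that $f_{a,0}=f$ at the roots of $\delta_1$. Then $f-f_{a,0}$ vanishes at all roots of $\delta_1\delta_2$, and these roots are simple.
\end{proof}

\section{Structure of the flow and Yamada polynomials modulo an ideal}\label{congruences}

In this section we prove Theorems \ref{main2} and \ref{main3}(b). The next lemma removes the inverses from a word without changing its degree.

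\begin{lem}\label{positive}
Let $\pi$ be a finite-dimensional complex representation of $\Gamma$, and let $r$ be the dimension of the linear span of $\pi(\Gamma)$. If $\deg g\geq r$, then $\pi(g)$ is a linear combination of images of positive words of degree $\deg g$.
\end{lem}

\begin{proof}
We suppress $\pi$. Let $S_j$ be the span of the positive words of degree $j$. Each of $AS_j$, $BS_j$, $S_jA$ lies in $S_{j+1}$, and $\Sigma S_j=S_j$. The dimensions of the $S_j$ are non-decreasing and lie between $1$ and $r$. So for some $m<r$,
\[
AS_m=BS_m=S_mA=S_{m+1}.
\]
For $j\in\Z$ put $L_j=S_mA^{j-m}$. Then $AL_j=BL_j=L_{j+1}$ and $\Sigma L_j=L_j$. Hence $gL_0=L_{\deg g}$ for all $g\in\Gamma$. Since $A^m\in S_m$, we have $1\in L_0$, and so $g\in L_{\deg g}$. Finally, $L_j\subset S_j$ for $j\geq m$.
\end{proof}

Let $\Omega=\Lambda_0/J$ be a finite ring with $M$ elements in which $uv$ is invertible, so that $\Lambda$ maps onto $\Omega$. Apply Lemma \ref{positive} to the regular representation of the image of $\Gamma$ in $GL_3(\Omega)$. Distinct elements of this finite group are linearly independent there, and we obtain:
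\begin{equation}\label{finite}
\text{if $\deg g\geq M^9$, then $g$ is congruent mod $J$ to a positive word of degree $\deg g$.}
\end{equation}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}(b)]
Necessity is the statement of the identities (\ref{golden}), (\ref{goldenY}). For sufficiency, let $f\in\G_N$ with $N\geq M^9+3$. By Theorem \ref{realize}, $f=c(g)$ for some $g$ of degree $N$. By (\ref{finite}), $B^{-1}gA^{-2}$ is congruent modulo $J$ to a positive word $w$ of degree $N-3$. By Lemma \ref{family}, the reduced polynomial of $G_w$ is congruent to $f$, and $G_w$ has the required properties.
\end{proof}

\begin{cor}\label{all}
If $Q^2-5Q+5$ is also invertible modulo $J$, then every residue class occurs in Theorems \ref{main2} and \ref{main3}(b).
\end{cor}

\begin{proof}
By (\ref{value}) and Lemmas \ref{easy} and \ref{onto}, $\G_N$ meets every class modulo $\delta_1$. It is invariant under adding $\delta_1\delta_2\Lambda$, and this ideal maps onto $\delta_1\Omega$. So $\G_N$ maps onto $\Omega$, and the preceding proof applies to every element of $\G_N$.
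\end{proof}

The example following Theorem \ref{main2} is the case $J=(p,\ \prod_{k=4}^{p-1}(Q-k))$. There $Q^2-5Q+5$ has no root modulo $p$.

\begin{cor}\label{zero}
Let $m$ be prime to $6$, and let $V$ be even and sufficiently large. Every integer satisfying (\ref{mod5}) is congruent modulo $m$ to $F_G(0)$ for some planar cubic graph $G$ with $V$ vertices.
\end{cor}

\begin{proof}
Take $J=(m,Q)$ and $N=V/2-1$, and let $a,h$ be integers in Lemma \ref{param}. Then
\[
f_{a,h}(0)=5a+2(-2)^{3N-3}a^2+5h
\]
runs through all integers congruent to $2^Na^2$ modulo $5$. Now use Theorem \ref{main2} and $F_G(0)=2\bar F_G(0)$. (Since $m$ is odd, every class modulo $m$ that contains an integer satisfying (\ref{mod5}) contains an even one.)
\end{proof}

\section{Polynomial identities at arbitrary parameter values}\label{identities}

We now prove Theorems \ref{main1} and \ref{main3}(a), in a form which includes derivatives.

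Call a functional $f\mapsto f^{(j)}(z)$ \emph{admissible} if $uv\neq0$ at $z$. In the spatial case we also require $z\neq0$. Fix distinct admissible functionals $\xi=(\xi_1,\dots,\xi_k)$. Let $\mathcal I_N\subset\C[x_1,\dots,x_k]$ be the ideal generated by the polynomials
\[
x_i-u(z)^{3N}x_j^2,
\]
one for each root $z$ of $\delta_2$ such that the list contains both $\xi_i(f)=f(z)$ and $\xi_j(f)=f(z^\sharp)$.

\begin{thm}\label{jets}
Fix $D$, and let $N$ be sufficiently large. Let $\Psi$ be a polynomial of degree at most $D$. Suppose that $\Psi(\xi(f))=0$ whenever $f$ is the reduced polynomial of a graph $G_w$ with $2N+2$ vertices. Then $\Psi\in\mathcal I_N$.
\end{thm}

\begin{proof}
Let $\Omega$ be a finite-dimensional quotient algebra of $\Lambda\otimes\C$ through which all the $\xi_i$ factor. The function $w\mapsto\Psi(\xi(c(BwA^2)))$ is a polynomial of degree at most $D$ in the image of $w$ in $\mathrm{End}_\C(\Omega^3)$. So it is a linear function of $\pi(w)$, where $\pi$ is the sum of the tensor powers of $\Omega^3$ of orders $0,\dots,D$. This representation depends on neither $N$ nor $\Psi$.

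By hypothesis the function vanishes on positive words of degree $N-3$. For large $N$, Lemma \ref{positive} shows that it vanishes on all $w\in\Gamma$ of degree $N-3$. By Theorem \ref{realize}, $\Psi\circ\xi$ vanishes on $\G_N$.

In particular $\Psi(\xi(f_{a,h}))=0$ for all $a,h\in\Lambda_0$. For $a,h$ of bounded degrees, this expression is a polynomial in their coefficients. It therefore vanishes for complex coefficients too. By Lemma \ref{param}, $\Psi(\xi(f))=0$ for every $f\in\Lambda_0\otimes\C$ satisfying (\ref{both}).

By Hermite interpolation, these vectors $\xi(f)$ fill the zero set of $\mathcal I_N$. Here, if only one point of a pair $z,z^\sharp$ is evaluated, no condition arises, since every complex number is a square. The generators of $\mathcal I_N$ express some variables as polynomials in the remaining ones. So $\mathcal I_N$ is the full ideal of its zero set.
\end{proof}

Conversely, the elements of $\mathcal I_N$ vanish on all the graphs under consideration, by (\ref{golden}) and (\ref{goldenY}). The spatial case of Theorem \ref{jets} thus gives Theorem \ref{main3}(a). The planar case gives Theorem \ref{main1}, because $\chi_T(z)$ is a fixed non-zero multiple of $\bar\chi_T(z)$ for $z\neq0,1,2$.

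\section{Non-planar cubic graphs}\label{nonplanar}

In this section we prove Theorem \ref{main4}, by pairing planar tangles with one fixed non-planar tangle. The ring $\Lambda$ and the groups $\Gamma,\U$ are those of the planar case.

Let $P$ be the tangle consisting of the two diagonals of the square, regarded as disjoint arcs. Let $K$ be the complete bipartite graph $K_{2,2}$, with the upper legs attached to one class and the lower legs to the other. It is a $4$-cycle with four legs, and contraction-deletion gives $K=(Q-4)X+\one+P$. Put
\[
e=\one+P-\frac2uI-\frac2{u+1}U .
\]
Using $XU=(u+1)U$, $XI=uI$, and the fact that $P$ fixes $X,U,I$, we find
\[
Xe=0,\qquad Ke=2e,\qquad KI=(v^2+1)I,\qquad KU=uv\,U,\qquad KP=K .
\]
Therefore
\[
K^3=\tfrac12K^3(\one+P)=4e+\frac{(v^2+1)^3}{u}I+\frac{(uv)^3}{u+1}U .
\]
We also have $\langle e,U\rangle=\langle e,I\rangle=0$ and $\langle e,\one\rangle=Qv$. So for $\nu\in\U$, writing $\eta=1-u\nu_{23}$,
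\begin{equation}\label{K3}
\langle K^3,\nu\one\rangle=4Qv\,\eta+(u+1)(v^2+1)^3+(uv)^3\bigl((u+1)\nu_{13}+\eta\bigr).
\end{equation}

For $g\in\Gamma$ define
\[
c'(g)=\frac{\langle K^3,g\one\rangle}{u(u+1)} .
\]
This is a $\Z[Q]$-linear combination of the entries of $g$, since $K^3$ has trivalent vertices. For a positive word $g$ of degree $d$, it equals $\bar F_G$ for a connected cubic graph $G$ with $12+2d$ vertices.

\begin{lem}\label{np}
Let $\theta(\eta)=(\eta+2\sqrt5)^2-5\phi^2$. For every integer $d$ and every $\eta\in\Z[\phi]$, the set $\{c'(g):\deg g=d\}$ contains a coset of $4\delta_2\Lambda$ whose elements take the value $\phi^{d-3}\theta(\eta)$ at $Q=\phi+2$.
\end{lem}

\begin{proof}
Since $c'(\nu B^d)=u^dc'(\nu)$, it suffices to treat $d=0$, using elements $\nu\in\U$.

Modulo $\delta_2$, both $A$ and $B$ preserve the quadratic form $x(z+vy)-y^2$ in the coordinates of $zU+yW+x\one$ (see section \ref{appendix}). The form vanishes on $\one$, hence on $\nu\one$. Thus
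\begin{equation}\label{conic}
\nu_{13}\equiv\nu_{23}^2-v\nu_{23},\quad\text{that is,}\quad (u+1)\nu_{13}+\eta\equiv\eta^2\pmod{\delta_2}.
\end{equation}
At $Q=\phi+2$ we have $uv=1$, $Qv=\sqrt5$, $u+1=\phi^2$ and $v^2+1=\sqrt5/\phi$. So the value of (\ref{K3}) at this point is
\[
\eta^2+4\sqrt5\,\eta+5\sqrt5/\phi=\theta(\eta),
\]
and that of $c'(\nu)$ is $\phi^{-3}\theta(\eta)$. By Lemma \ref{unip}(a), every $\eta\in\Z[\phi]$ occurs.

Let $\U'$ be the subgroup of those $\mu\in\U$ with $\mu_{12}=0$ and $\mu_{23}\in\delta_2\Lambda$. For $\mu\in\U'$, the difference $\Delta(\mu)=c'(\mu\nu)-c'(\nu)$ is additive in $\mu$ and is given by
\[
u(u+1)\Delta(\mu)=-4Qvu\,\mu_{23}+(uv)^3\bigl((u+1)\mu_{13}-u\mu_{23}\bigr).
\]
We must show that $\Delta$ takes every value in $4\delta_2\Lambda$.

By (\ref{conic}), $\mu_{13}\equiv0\pmod{\delta_2}$. Hence $\Delta(\mu)$ and $\lambda(\mu)$ vanish modulo $\delta_2$. By (\ref{value}) and Lemma \ref{easy}, $(u+\lambda(\mu))^2$ and $u^2$ then agree at $Q=\phi+1$. So the additive function $\lambda$ takes at most two values on $\U'$ at this point, and must be zero there.

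By (\ref{units}),
\[
\lambda(\mu)\equiv u^2\bigl((u+1)\mu_{13}-u\mu_{23}\bigr)\pmod{\delta_1}.
\]
Since $Qv=\delta_1-1$, we conclude that $\Delta(\mu)\equiv4u\mu_{23}\pmod{\delta_1}$. By Lemma \ref{unip}(b), $\Delta$ therefore attains every element of $4\delta_2\Lambda$ modulo $\delta_1\delta_2$. Finally $\Delta(Z(t))=u^2v^3t$, so Lemma \ref{unip}(c) corrects the error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
(a) Suppose $\Psi$ is a relation of degree at most $D$ for graphs with $12+2d$ vertices. We may assume that the list $\xi$ includes the evaluations at both roots of $\delta_2$. As in the proof of Theorem \ref{jets}, if $d$ is large then $\Psi(\xi(c'(g)))=0$ for all $g\in\Gamma$ of degree $d$.

For fixed $\eta$, the image under $\xi$ of the coset in Lemma \ref{np} is Zariski dense in an affine subspace. On this subspace the two evaluations equal $\phi^{d-3}\theta(\eta)$ and its Galois conjugate, and all other coordinates are free. As $\eta$ varies, these pairs are Zariski dense in $\C^2$, because $\Z[\phi]$ is a lattice in $\mathbb R^2$ and $\theta$ is not constant. Hence $\Psi=0$.

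(b) Let $\Omega=\Z[Q]/J$ have $M$ elements. Fix $N=M^9+3$, let $d\geq M^9$, and let $f\in\Omega$ be the desired class. The ring $\bar\Omega=\Omega/\delta_2\Omega$ is a quotient of $\Z[\phi]$ in which $10$ is invertible. In particular its residue fields have more than three elements.

Let $\rho=\phi^{3-d-3N}f\in\bar\Omega$. Choose a unit $s\in\bar\Omega$ such that $s^2-\rho$ is a unit, and put $t=\rho/s$. Define a unit $b$ and an element $\eta$ of $\bar\Omega$ by
\[
2\sqrt5\,\phi\,b=s-t,\qquad 2b(\eta+2\sqrt5)=s+t .
\]
Then $b^2\theta(\eta)=st=\rho$.

Lift $b$ to an element of $\Z[\phi]$ prime to $M$. Since $M$ is odd, Lemma \ref{param} gives an integer polynomial $p\in\G_N$ with $p(\phi+1)\equiv b\pmod M$. It is invertible in $\Omega/\delta_1\delta_2\Omega$. After adding a multiple of $\delta_1\delta_2$, we may assume that it is invertible in $\Omega$. Its image in $\bar\Omega$ is $\phi^{3N}b^2$, so the image of $f/p$ is $\phi^{d-3}\theta(\eta)$.

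Since $4$ is invertible in $\Omega$, Lemma \ref{np} and (\ref{finite}) give a connected cubic graph $G_1$ with $12+2d$ vertices and $\bar F_{G_1}\equiv f/p$. Theorem \ref{main2} gives a $3$-connected planar cubic graph $G_2$ with $2N+2$ vertices and $\bar F_{G_2}\equiv p$. Combining them as in (\ref{sum}) gives a connected cubic graph with $12+2d+2N$ vertices in the class $f$.
\end{proof}

\section{Appendix: Matrix computations}\label{appendix}

We record the products needed to check (\ref{Aprime}), (\ref{nu0}) and (\ref{conic}). With $A,B$ as in (\ref{AB}) and $A'$ the matrix displayed in (\ref{Aprime}),
\[
AB=\begin{pmatrix}0&-v&u\\v&-3v&u\\uv&v(1-2u)&uv\end{pmatrix}=BA' .
\]
Next,
\[
AA'=\begin{pmatrix}uv&-2uv&u\\0&1&u-u/v\\0&0&uv\end{pmatrix},\qquad
A'A=\begin{pmatrix}uv&-u^2+3u-1&0\\0&1&v\\0&0&uv\end{pmatrix}.
\]
The only non-zero entries of $AA'-A'A$ are $-\delta_1$, $u$ and $-1/v$, in positions $(1,2)$, $(1,3)$ and $(2,3)$. Solving $(\nu_0-1)A'A=AA'-A'A$ gives (\ref{nu0}).

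Finally, work modulo $\delta_2$, where $uv=1$ and $v^2+v=1$. The matrix $A$ sends $(z,y,x)$ to $(uz-uy+x,\ x-y,\ vx)$. It takes the form $x(z+vy)-y^2$ to
\[
xz-(1+v^2)xy+x^2-(x-y)^2=x(z+vy)-y^2 .
\]
The matrix $B$ sends $(z,y,x)$ to $(vy,\ z+(v-1)y,\ uz+(1-2u)y+ux)$. It takes the form to
\[
\bigl(z+(v-2)y+x\bigr)(z+vy)-\bigl(z+(v-1)y\bigr)^2=x(z+vy)-y^2 .
\]

\begin{thebibliography}{99}

\bibitem{AK} I. Agol and V. Krushkal, {\em Structure of the flow and Yamada polynomials of cubic graphs}, arXiv:1801.00502.

\bibitem{BL} G.D. Birkhoff and D.C. Lewis, {\em Chromatic polynomials}, Trans. Amer. Math. Soc. 60 (1946), 355--451.

\bibitem{FK} P. Fendley and V. Krushkal, {\em Tutte chromatic identities from the Temperley-Lieb algebra}, Geom. Topol. 13 (2009), 709--741.

\bibitem{FK2} P. Fendley and V. Krushkal, {\em Topological quantum field theory and polynomial identities for graphs on the torus}, Ann. Inst. Henri Poincar\'e D 10 (2023), 277--298.

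\bibitem{FLW} M. Freedman, M. Larsen and Z. Wang, {\em The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. 228 (2002), 177--199.

\bibitem{Ku} G. Kuperberg, {\em Denseness and Zariski denseness of Jones braid representations}, Geom. Topol. 15 (2011), 11--39.

\bibitem{Ma} R. Mactabi, {\em Planar disk filters and real chromatic roots at Beraha numbers}, arXiv:2610.23989.

\bibitem{MPS} S. Morrison, E. Peters and N. Snyder, {\em Knot polynomial identities and quantum group coincidences}, Quantum Topol. 2 (2011), 101--156.

\bibitem{T} W.T. Tutte, {\em More about chromatic polynomials and the golden ratio}, in: Combinatorial Structures and their Applications (Proc. Calgary Internat. Conf., 1969), 439--453.

\bibitem{Ve} T.N. Venkataramana, {\em Image of the Burau representation at $d$-th roots of unity}, Ann. of Math. 179 (2014), 1041--1083.

\bibitem{Y} S. Yamada, {\em An invariant of spatial graphs}, J. Graph Theory 13 (1989), 537--551.

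\end{thebibliography}
\end{document}
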